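\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\EQ}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[No stabilization for supercritical NLKG]{Failure of stabilization under geometric control for the damped Klein-Gordon equation with supercritical growth}
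\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the geometric control condition does not imply stabilization of the defocusing Klein-Gordon equation in three dimensions for any energy supercritical power. In the unit ball we give an explicit damper, positive except on four radii, for which the linear and the cubic equations decay exponentially. For every $p>5$, every energy level and every time, there is a bounded strong solution which starts at essentially that level and loses an arbitrarily small fraction of its energy up to that time. For this damper, small solutions therefore decay uniformly if and only if $p\le5$. The energy is trapped by a nonlinear interaction at the center of the ball, which changes the direction of almost all of it at each passage. We construct this interaction from Gaussian random waves.
\end{abstract}

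\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the damped defocusing Klein-Gordon equation for a real function $u(t,x)$ on a smooth domain $\Omega\subset\R^3$,
\EQ{\label{eq}
 u_{tt}+a(x)u_t-\Delta u+u+|u|^{p-1}u=0,\qquad u|_{\p\Omega}=0,}
with $p>1$ and a bounded damper $a\ge0$. The energy
\EQ{
 E(u;t)=\int_\Omega |u_t|^2+|\nabla u|^2+|u|^2+\frac{2}{p+1}|u|^{p+1}\,dx}
satisfies $\frac{d}{dt}E=-2\int a|u_t|^2dx$. The damper stabilizes the equation at the level $E_0$ if, for some $C,\gamma>0$,
\EQ{\label{ED}
 E(u;0)\le E_0\implies E(u;t)\le Ce^{-\gamma t}E(u;0)\qquad(t\ge0).}

For linear waves the decisive hypothesis is the geometric control condition (GCC) of Rauch-Taylor \cite{RT} and Bardos-Lebeau-Rauch \cite{BLR}: there are $a_0,l_0>0$ such that every generalized ray of length $l_0$ meets an open set on which $a\ge a_0$. Much of the nonlinear theory, from Zuazua \cite{Z} and Dehman-Lebeau-Zuazua \cite{DLZ} onward, has aimed at \eqref{ED} under this hypothesis alone. Joly-Laurent \cite{JL} reached it for analytic and for generic nonlinearities of subcritical growth $p<5$; see also \cite{LL}. For $p=5$ there are the results of Dehman-G\'erard \cite{DG} and Laurent \cite{La}, under stronger geometric assumptions.

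Aloui-Ibrahim-Nakanishi \cite{AIN} showed that fast growth is not in itself an obstruction. They proved \eqref{ED} for suitable weak solutions and arbitrary growth, in the whole space or outside a star-shaped obstacle, with damping near infinity. Their proof uses a Morawetz estimate, and they point out that this restricts the geometry. The question left between these two lines of work is whether GCC is enough when $p>5$. We show that it is not, even for small energy.

\subsection{Supercritical case}
From now on $\Omega$ is the unit ball. Let
\EQ{
 \Gamma=\{x\in\overline\Omega:\ |x_1|=|x_2|=|x_3|,\ x_1x_2x_3\ge0\}}
be the union of the four radii ending at the vertices of a regular tetrahedron. We consider dampers $0\le a\in C^2(\overline\Omega)$ such that
\begin{enumerate}
\item[(A1)] $a=0$ on $\Gamma$;
\item[(A2)] $a(x_1,-x_2,-x_3)=a(x_1,x_2,x_3)$;
\item[(A3)] the sum $I(\xi)$ of the integrals of $a$ over the two diameters parallel to $(\xi,\pm1,1)$ is a non-constant function of $\xi\in\R$.
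\end{enumerate}
The last condition is open and dense among the dampers satisfying the first two. For any $C_0>0$, an example is
\EQ{\label{example}
 a(x)=C_0(1+x_1^2)\big(|x|^3-3\sqrt3\,x_1x_2x_3\big).}
It vanishes exactly on $\Gamma$, by the arithmetic-geometric mean inequality, and $I(\xi)=C_0[1+2\xi^2/(3\xi^2+6)]$. It satisfies GCC, by Theorem \ref{thm2} below.

\begin{thm}[supercritical case]\label{thm1}
Let $p>5$ be real and assume (A1)--(A3). For any $E_0>0$, $T>0$ and $0<\eta<1$, there is a solution
$u\in C([0,T];H^2(\Omega))\cap C^1([0,T];H^1_0(\Omega))$
of \eqref{eq} such that
\EQ{
 (1-\eta)E_0\le E(u;T)\le E(u;0)\le E_0.}
\end{thm}

Thus \eqref{ED} fails at every level, and so does any slower uniform decay, however large the constant $C_0$ in \eqref{example}. The failure has nothing to do with the Cauchy problem for weak solutions. Our solutions are bounded, so the truncation scheme of \cite{AIN} returns these same solutions on $[0,T]$.

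For $p<5$, the high frequency part of a bounded sequence of solutions behaves linearly \cite{G}, which is why GCC is relevant. For $p=5$, waves concentrating at a point undergo nonlinear scattering there. Repeated scattering in refocusing geometries was described by Ibrahim \cite{Ib} and Laurent \cite{La}, and the hypothesis of \emph{geometric control before refocusing} in \cite{La} is designed to avoid it. These works are the closest to ours. To our knowledge it was not known whether such scattering can actually defeat a damper satisfying GCC.

The mechanism is as follows. Two beams arrive at the center along two radii of $\Gamma$, in the directions $(1,-1,1)$ and $(1,1,-1)$. Linear waves would continue into the damped region. Instead, weak auxiliary waves create a grating which exchanges the second components of the two momenta, and the beams leave along the other two radii, $(1,1,1)$ and $(1,-1,-1)$. The boundary sends them back, and the process repeats. This is a half-wave plate induced by the nonlinearity, as in the optical Kerr gate \cite{DH}. The solutions involved are very large in the scaling critical norm, but for $p>5$ their energy can be made small by concentration.

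The proof has four steps: (1) an explicitly solvable transport model in which the exchange occurs a prescribed number of times; (2) its realization by solutions on $\R\times\T^2$, using Gaussian random waves; (3) localization to $\R^3$; (4) insertion in the ball of a long train of concentrated copies, which reaches the prescribed energy. The formal mean field closure for random waves in (2) is classical \cite{Al}, and Gaussian fields with slow envelopes are used for instance in \cite{ACG}. We justify the closure without a diagram expansion, which allows non-integer $p$.

The argument uses exact refocusing, so it says nothing about flat tori. Also, the solution depends on $T$: we do not exhibit a single solution whose energy fails to tend to zero.

\subsection{Critical and subcritical case}
The following standard consequence of the linear theory shows that the range of $p$ in Theorem \ref{thm1} is sharp.

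\begin{thm}\label{thm2}
Let $a\ge0$ be continuous on $\overline\Omega$ and positive outside $\Gamma$. Then GCC holds, and for $1<p\le5$ we have \eqref{ED} for some $E_0>0$. Consequently, the damper \eqref{example} stabilizes \eqref{eq} at some positive level if and only if $p\le5$.
\end{thm}

For $p=3$ this damper gives \eqref{ED} at every level, by \cite[Theorem 1.1]{JL}.

We write $N(u)=|u|^{p-1}u$, $\Box=\p_t^2-\Delta$, $\p=(\p_t,\nabla)$, $D=-i\nabla$ and $\LR{t}=(1+t^2)^{1/2}$. In $L^qL^r$ the first exponent refers to time. Constants in $\lec$ may depend on $p$, $a$ and the objects fixed in earlier steps.

\section{Proof in the supercritical case: Theorem \ref{thm1}}
We fix an integer $J\ge T/2$. The parameters $h,\e,\mu,1/R$ below are chosen small, in this order.

\subsection{Scattering chains}
Let $L=\sqrt{-\Delta}$, on $\R^3$ or $\R\times\T^2$, where $\T=\R/2\pi\mathbb Z$. The \emph{profile} of a real function $u$ is $\Phi_u=e^{itL}(Lu+iu_t)$, so that
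\EQ{
 u=\Re L^{-1}e^{-itL}\Phi_u,\qquad \p_t\Phi_u=ie^{itL}\Box u,\qquad \|\Phi_u\|_2=\|\p u\|_2.}
A high frequency wave which leaves the center in the direction $k$ comes back multiplied by
\EQ{
 \kappa(k)=\exp\Big(-\int_0^1a(sk/|k|)\,ds\Big).}
A \emph{chain} consists of functions $\Phi_0,\dots,\Phi_J$ and global solutions $u_0,\dots,u_{J-1}$ of $\Box u+N(u)=0$ such that
\EQ{\label{chain}
 \Phi_{u_m}(-\infty)=\Phi_m,\qquad \Phi_{m+1}=\kappa((-1)^mD)\Phi_{u_m}(+\infty).}

Fix $3<q<p-2$. On $\R^3$ or on a ball of radius at least $1$, put $\cY=H^1_0\cap\dot H^{-1}$ and
\[
 \|u\|_\cX=\|u\|_{L^\infty H^2}+\|u_t\|_{L^\infty\cY}+\|u\|_{L^qL^\infty}.
\]
H\"older's inequality and $L^{6/5}\subset\dot H^{-1}$ give
\begin{align}
 \|N(u)-N(v)\|_\cY&\le C_K(\|u\|_\infty+\|v\|_\infty)^q\|u-v\|_{H^2},\label{lip}\\
 \|N(u)\|_\cY&\lec(\|u\|_\infty+\|u\|_{3(p-1)})^{p-1}\|u\|_{H^1},\label{tame}
\end{align}
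where $\|u\|_{H^2},\|v\|_{H^2}\le K$ in \eqref{lip}. By the Strichartz estimates, an incoming profile in $\cY(\R^3)$ determines a solution near $t=-\infty$. By \eqref{tame}, it continues with finite $\cX$ norm as long as its norm in $L^{p-1}(L^\infty\cap L^{3(p-1)})$ is finite.

\begin{prop}\label{prop}
For any $0<\eta<1$ there is a chain on $\R^3$ with $u_m\in\cX$, such that $\Phi_0$ is the profile of a free wave with $C_c^\infty$ data and
\EQ{\label{ratio}
 \|\Phi_J\|_2>(1-\eta)\|\Phi_0\|_2.}
\end{prop}

The proof occupies the next four subsections. There $x\in\R$ denotes the first space variable, and $y=(y_1,y_2)$ the other two.

\subsection{A transport model}
Let $\omega(\xi)=\sqrt{\xi^2+2}$ and $c=\omega'$. For complex functions $\alpha,\beta$ of $(\tau,X,\xi)\in\R^3$, set
\EQ{\label{A}
 &A=e^{iy_2}(\alpha\cos y_1+i\beta\sin y_1),\qquad \rho_\alpha=\int|\alpha|^2d\xi,\quad\rho_\beta=\int|\beta|^2d\xi,\\
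 &\rho=\int|A(y)|^2+|A(-y)|^2\,d\xi=2\rho_\alpha\cos^2y_1+2\rho_\beta\sin^2y_1.}
Let $W=c_p\rho^{(p-1)/2}$ be the expectation of $N'$ at a centered Gaussian of variance $\rho$. Let $W_c,W_s$ be the averages of $2W\cos^2y_1$ and $2W\sin^2y_1$ over $\T$. The model is
\EQ{\label{model}
 2i\omega(\p_\tau+c\p_X)\alpha=W_c\alpha,\qquad 2i\omega(\p_\tau+c\p_X)\beta=W_s\beta.}
The moduli are freely transported, so $W$ is determined by the incoming data $\alpha^-,\beta^-$, and
\EQ{\label{explicit}
 \alpha(\tau,X+c\tau,\xi)=\alpha^-(X,\xi)\exp\Big(\frac1{2i\omega}\int_{-\infty}^\tau W_c(s,X+cs)\,ds\Big).}
The same formula holds for $\beta$ with $W_s$. Denote the limits at $\tau=+\infty$ by $\alpha^+,\beta^+$, and the corresponding amplitudes \eqref{A} by $A^\pm$.

The data will depend on a parameter $\theta\in[0,1]$. Call them \emph{admissible} if they vanish for $\theta=0$, have compact support in $(X,\xi,\theta)$, and have continuous derivatives of order $\le3$ containing $\p_\xi$ at most once. Since $c'>0$, for fixed $(\tau,X)$ the solution is supported in a $\xi$-set of measure $O(\LR\tau^{-1})$. The $(p-1)$-th power of a Hilbert norm is $C^3$. Hence
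\EQ{\label{Wdec}
 |\p_{\tau,X,\theta,y}^\gamma W|\lec\LR\tau^{-(p-1)/2}\qquad(|\gamma|\le3).}
A $\xi$-derivative of the integrand in \eqref{explicit} costs a factor $\LR s$, which is acceptable because $p>5$. So the same derivatives of \eqref{explicit} are bounded, also with $\p_\tau$ among them, and the outgoing data are admissible. The function \eqref{explicit} and its $(X,\theta)$-derivatives converge at the rate $O(|\tau|^{-1})$ as $\tau\to\pm\infty$.

The coefficient of $e^{i(\pm y_1+y_2)}$ in $A$ is $(\alpha\pm\beta)/2$. In view of \eqref{chain}, we link successive solutions by
\EQ{\label{link}
 \alpha_{m+1}^-\pm\beta_{m+1}^-=\kappa\big((-1)^m(\xi,\pm1,1)\big)(\alpha_m^+\pm\beta_m^+).}
This preserves admissibility. Put $\cM_m=\iint\omega^2(|\alpha_m^-|^2+|\beta_m^-|^2)\,dXd\xi$ at $\theta=1$.

\begin{lem}\label{lem:model}
There are smooth admissible data $(\alpha_0^-,\beta_0^-)$, linear in $\theta$, such that $\cM_J>(1-\eta)\cM_0$.
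\end{lem}

\begin{proof}
Take $\theta=1$. The polarization $|\alpha|^2-|\beta|^2=\Re(\alpha+\beta)\overline{(\alpha-\beta)}$ is freely transported. By (A2), the first $m$ links multiply it by
\[
 z_m(\xi)=\prod_{j<m}\varrho((-1)^j\xi),\qquad\varrho(\xi)=\kappa(\xi,1,1)\kappa(\xi,-1,1).
\]
The functions $z_0,\dots,z_{J-1}$ are linearly independent. Indeed, let $\sum b_mz_m=0$ and $s=\varrho(\xi)\varrho(-\xi)=e^{-I(\xi)}$. Then
\[
 \sum_j b_{2j}s^j+\varrho(\pm\xi)\sum_jb_{2j+1}s^j=0
\]
for both signs. Either both sums vanish or $\varrho(\pm\xi)=\sqrt s$. In each case $\sum b_ms^{m/2}=0$. By (A3), $s$ ranges over an interval, so $b=0$. As the $z_m$ are continuous, we can therefore find distinct $\xi_1,\dots,\xi_J\ne1$ and real numbers $k_l$ with
\EQ{\label{pi}
 \sum_l\frac{k_lz_m(\xi_l)}{\sqrt3\,|c(1)-c(\xi_l)|}=\pi\qquad(0\le m<J).}

Since $\rho=\rho_\alpha+\rho_\beta+(\rho_\alpha-\rho_\beta)\cos2y_1$, we have
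\[
 W_c-W_s=(\rho_\alpha-\rho_\beta)\Lambda(\rho_\alpha,\rho_\beta),
\]
where $\Lambda$ is continuous and homogeneous of degree $(p-3)/2$, and $\Lambda(1,1)>0$. Let $\chi_h\in C_c^\infty(-1,1)$ have values in $[0,1]$ and equal $1$ on $[h-1,1-h]$. Let $\varphi_h\in C_c^\infty(-h,h)$ be real with $\|\varphi_h\|_2=1$. With $K=1/h$ and $k_l^\pm=\max(\pm k_l,0)$, take
\[
 \binom{\alpha_0^-}{\beta_0^-}=\chi_h(X)\bigg[\sqrt K\varphi_h(\xi-1)\binom{1}{-1}+\sum_l\frac{\varphi_h(\xi-\xi_l)}{\sqrt{\Lambda(K,K)}}\binom{\sqrt{k_l^+}}{\sqrt{k_l^-}}\bigg].
\]
The first term has zero polarization, and keeps it at every step. Hence at step $m$ we have the exact identity
\EQ{\label{pol}
 \Lambda(K,K)(\rho_\alpha-\rho_\beta)=\sum_lk_l\int z_m(\xi')\chi_h^2(X-c(\xi')\tau)\varphi_h^2(\xi'-\xi_l)\,d\xi'.}

We claim that as $h\to0$, uniformly for $|\xi-1|\le h$ and locally uniformly for $|X|<1$,
\EQ{\label{claim}
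 (\alpha_m^-,\beta_m^-)=\sqrt K\varphi_h(\xi-1)e^{i\phi}\big[(1,(-1)^{m+1})+o(1)\big]}
with a real function $\phi$. This is clear for $m=0$. If it holds for some $m<J$, then $\rho_\alpha/K$ and $\rho_\beta/K$ tend to $1$ locally uniformly on the strip $|X-c(1)\tau|<1$. On a line of speed $c(\xi)$ with $|\xi-1|\le h$ starting from $|X|<1$, the function \eqref{pol} is bounded and vanishes outside a fixed time interval. By \eqref{pi},
\[
 \frac1{2\omega(\xi)}\int_\R(W_c-W_s)(s,X+c(\xi)s)\,ds\to\pi.
\]
So the relative sign of $\alpha$ and $\beta$ is reversed. For even $m$ the main outgoing component is $\alpha+\beta$, and its factor in \eqref{link} tends to $\kappa(1,1,1)$. For odd $m$ it is $\alpha-\beta$, and the factor tends to $\kappa(-1,1,-1)$. Both limits equal $1$ by (A1). This proves \eqref{claim} for $m+1$. Finally $\cM_0=(12+o(1))K$, while \eqref{claim} gives $\cM_J\ge(12-o(1))K$.
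\end{proof}

\subsection{Gaussian waves on the cylinder}
On $\R\times\T^2$ we use only functions whose frequencies $n\in\mathbb Z^2$ in $y$ have $n_1$ odd. This class is preserved by $N$, and $L\ge1$ on it. For $L=\sqrt{\mathfrak m^2-\p_x^2}$ on the line, with $\mathfrak m\ge1/2$, the Strichartz and dispersive estimates (see \cite{Na,MSW}, and rescale) give
\begin{align}
 &\|L^{-1}e^{-itL}f\|_{L^4L^\infty\cap L^\infty L^\infty\cap L^\infty L^2}\lec\mathfrak m^{-1/2}\|f\|_2,\label{str}\\
 &\|L^{-1}e^{-itL}f\|_s\lec|t|^{1/s-1/2}\|f\|_{s'}\qquad(2\le s\le6).\label{disp}
\end{align}
Put $H=L^2_xH^1_y$ and $\|U\|_{St}=\|U\|_{L^\infty H}+\|U\|_{L^{p-1}L^\infty}$. Since $\sum|n|^{-3}<\infty$,
\EQ{\label{St}
 \|U\|_{St}\lec\|\Phi_U(-\infty)\|_H+\|\Box U\|_{L^1H}.}
The local theory follows from this and
\EQ{\label{cyl lip}
 \|N(U)-N(U')\|_{L^1H}\lec\|(U,U')\|_{L^{p-1}L^\infty}^{p-2}\|(U,U')\|_{St}\|U-U'\|_{St}.}

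For small $\e>0$ let
\[
 \delta=\e^{1/(p-1)},\qquad\ell=\log(1/\e),\qquad T_0=\ell^p/\e,\qquad T_*=\e^{-3/2}.
\]
Let $B_1,B_{-1}$ be independent complex Brownian motions on $\R$, whose real and imaginary parts are independent and standard. For an amplitude $A$ define
\[
 \cG[A]=\delta\sum_{\iota=\pm1}\int e^{i(x\xi-t\omega(\xi))}A(\e t,\e x,\xi,\iota y)\,dB_\iota(\xi).
\]
The It\^o isometry and the Sobolev inequality in $\theta$ give
\EQ{\label{ito}
 \Ex\sup_\theta\|\cG[A](t)\|_H^2\lec\delta^2\e^{-1}\|A(\e t)\|_{H^1_\theta L^2_{X,\xi}H^1_y}^2.}
A multiplier $f(D_x)$ acts on $\cG[A]$ by replacing $A$ with $f(\xi+\e D_X)A$.

Now let $A$ be one of the $J$ solutions from Lemma \ref{lem:model}, and let $\chi_0\in C_c^\infty(\R)$ equal $1$ near their $\xi$-support. Put $\Psi^\pm=\chi_0(D_x)\cG[\omega A^\pm]|_{t=0}$ and
\EQ{
 g=\begin{cases}\Re\cG[A]&(|t|\le T_*),\\ \Re L^{-1}e^{-itL}\Psi^\pm&(\pm t>T_*).\end{cases}}
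This is a centered Gaussian field with the four frequencies $n=(\pm1,\pm1)$. For $|t|\le T_*$ it is supported in $|\e x|\lec\LR{\e t}$, and $\Ex g^2=\delta^2\rho$, so that $\Ex N'(g)=\e W$. Here and below $\rho$ and $W$ are evaluated at $(\e t,\e x)$.

Let $\Xi(t,x)$ be the real vector formed by the Fourier coefficients in $y$ of $g$, $\p_xg$ and $\p_\theta g$. We claim that, uniformly in the values of $\theta$,
\begin{align}
 &\Ex|\Xi(t,x)|^2\lec\delta^2\LR{\e t}^{-1},\qquad\int\Ex|\Xi(t,x)|^2dx\lec\delta^2\e^{-1},\label{var}\\
 &|\Ex\,\Xi(t,x)\otimes\Xi(t',x')|\lec\delta^2\LR{|t-t'|+|x-x'|}^{-1/2}\qquad(|t|,|t'|\le T_*).\label{cov}
\end{align}
For $|t|\le T_*$, \eqref{var} follows from the support of $A$. The amplitudes in $\Xi$ have bounded variation in $\xi$, since their $\xi$-derivatives are $O(\LR\tau)$ on a set of measure $O(\LR\tau^{-1})$. So \eqref{cov} is van der Corput's lemma: use the second derivative of the phase if $|x-x'|\le2|t-t'|$, and the first otherwise. For $|t|>T_*$ only the pointwise bound needs an argument. The kernel $K_t$ of $\chi_0L^{-1}e^{-itL}$ is $O(|t|^{-1/2})$, as is $\p_xK_t$. If $f(X,\xi)$ is a coefficient of $\omega A^\pm$ or $\omega\p_\theta A^\pm$, then writing $f=\int^\xi\p_\xi f$ and using Plancherel, we get
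\[
 \Big\|\int K_t(x-x')e^{ix'\xi}f(\e x',\xi)\,dx'\Big\|_{L^2_\xi}\lec\|K_t(x-x')\|_{L^2(|\e x'|\le C)}\lec|\e t|^{-1/2}.
\]

The linearized potential is controlled by $V(t,x)=\sup_{y,\theta}|g|^{p-1}$. Its $L^1L^\infty$ norm is too large for Gronwall's inequality. However, its peaks are sparse, and a wave cannot visit many of them.

\begin{lem}\label{lem:V}
With probability tending to $1$ as $\e\to0$,
\[
 \|V\|_{L^1L^\infty}\le\ell^p,\quad\|V\|_{L^1(|t|>T_0;L^\infty)}\le1,\quad\sup_\gamma\int_{-T_0}^{T_0}V(t,\gamma(t))\,dt\lec(\log\ell)^p,
\]
where $\gamma$ ranges over all $1$-Lipschitz paths.
\end{lem}

\begin{proof}
Let $I'$ be an interval of length at least $2$, possibly $\R$. Apply the embedding $W^{1,k}\subset L^\infty$ ($k\ge5$) on unit cubes in $(x,y,\theta)$. Gaussian moments and \eqref{var} give
\[
 \Ex\sup_{x\in I',y,\theta}|g|^k\le(Ck\delta^2\LR{\e t}^{-1})^{k/2}\min(|I'|,\LR{\e t}/\e).
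\]
Take $k$ comparable to the logarithm of the last factor. As $p>5$, we obtain
\EQ{\label{Vmom}
 \big(\Ex\sup_{x\in I'}V^2\big)^{1/2}\lec\e\LR{\e t}^{-2}\min(\log|I'|,\ell)^{(p-1)/2}.}
The first two assertions follow by Markov's inequality.

Divide $[-T_0,T_0]$ into intervals $I$ of length between $\ell^{2p}/2$ and $\ell^{2p}$. During each of them a path stays in one of the intervals $I'=\ell^{2p}[j-1,j+2]$, $j\in\mathbb Z$. The quantity
\[
 Q=\Big(\int_I\sup_{x\in I'}V\,dt\Big)^{1/(p-1)}
\]
is the supremum of the Gaussian variables $\int_If(t)g(t,x(t),y(t),\theta(t))\,dt$ over $\|f\|_{(p-1)'}\le1$ and deterministic measurable paths. Their variances are $O(\delta^2)$, by \eqref{cov} and Young's inequality, because $\LR t^{-1/2}\in L^{(p-1)/2}$. Gaussian concentration \cite{Bo} gives $\mathbb P(Q>\Ex Q+s)\le e^{-s^2/(C\delta^2)}$. Only $O(\e^{-2})$ boxes $I\times I'$ meet the support of $g$. Take $s=C'\delta\sqrt\ell$ with $C'$ large, and use \eqref{Vmom}. With probability tending to $1$, every box satisfies
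\[
 Q^{p-1}\lec(\log\ell)^p\int_I\e\LR{\e t}^{-2}dt+\e\ell^{(p-1)/2}.
\]
It remains to sum over the $O(\e^{-1}\ell^{-p})$ intervals $I$.
\end{proof}

\begin{lem}\label{lem:cons}
Let $\tilde U$ solve $\Box\tilde U=-N(g)$ with $\Phi_{\tilde U}(-\infty)=\Psi^-$. Then
\[
 \Ex\sup_\theta\big(\|\tilde U-g\|_{St}+\|\Phi_{\tilde U}(+\infty)-\Psi^+\|_H\big)\lec\delta\ell^p.
\]
\end{lem}

\begin{proof}
In this proof the size of a random norm means the expectation of its supremum in $\theta$.

\emph{Step 1: the mean field.} For any amplitude,
\[
 \Box\cG[A]=\cG\big[(-\Delta_y-2)A-2i\e\omega(\p_\tau+c\p_X)A+\e^2(\p_\tau^2-\p_X^2)A\big].
\]
By \eqref{model}, the function $WA-2i\omega(\p_\tau+c\p_X)A$ has only frequencies with $|n_1|\ge3$. Let $\tilde A$ be its image under $(\Delta_y+2)^{-1}$, and let $g_1=\e\Re\cG[\tilde A]$ for $|t|\le T_*$, extended by zero. Since $W$ is even in $y$, for $|t|<T_*$ we have
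\[
 \Box(g+g_1)+\e Wg=\e^2\Re\cG[A'],
\]
where $A'$ is bounded in the norm on the right of \eqref{ito}. This error has size $\e^2T_*\delta\e^{-1/2}=\delta$ in $L^1H$. By \eqref{Wdec} and the It\^o isometry, the mean square norm of $g_1$ in $H^1_\theta H^1_tH^1_xH^2_y$ on $|t|<T_*$ is $O(\delta^2)$. So $\|g_1\|_{St}$ has size $O(\delta)$.

The profile of $g+g_1$ has jumps at $\pm T_*$, of size $O(\delta)$ in $H$. This follows from \eqref{ito}, the rate $|\e T_*|^{-1}=\e^{1/2}$ in \eqref{explicit}, and
\[
 |\omega(\xi+\e\zeta)-\omega(\xi)-\e\zeta c(\xi)|\,T_*\lec\e^{1/2}\zeta^2.
\]
The remaining terms, from $\chi_0$, $g_1$ and $L+i\p_t$, have amplitudes $O(\e)$. By \eqref{var} and \eqref{Vmom}, the size of $N(g)$ in $L^1(|t|>T_*;H)$ is $O(\delta\ell^{(p-1)/2})$. By \eqref{St}, it remains to treat the Duhamel integral of
\[
 F=(N(g)-\e Wg)1_{|t|\le T_*}.
\]

\emph{Step 2: decorrelation.} The variable $F$ is odd in the noise. It is orthogonal to all linear functions of the noise, by Gaussian integration by parts. So it is orthogonal to the polynomials of degree $\le2$, and so are its derivatives in $(x,y,\theta)$. Fix $\theta$, and let $F'$ be one of $\p_y^\gamma F$, $\p_y^\gamma\p_xF$, $\p_y^\gamma\p_\theta F$ with $|\gamma|\le1$. Since $N\in C^5$, the Fourier coefficients are $F_n'(t,x)=f_n(\Xi(t,x))$, with deterministic $C^3$ functions $f_n$ depending on $(t,x)$. By Parseval, $\sum_n|\nabla^3f_n(\Xi)|^2\lec|\Xi|^{2(p-3)}$.

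Let $\Xi,f_n$ and $\Xi',\tilde f_n$ belong to two points $(t,x)$ and $(t',x')$. Let $\Xi''$ be an independent copy of $\Xi'$, and put
\[
 \psi(s)=\Ex\,f_n(\Xi)\overline{\tilde f_n(s\Xi'+\sqrt{1-s^2}\,\Xi'')}.
\]
By Price's formula \cite{Pr}, each derivative in $s$ puts one derivative on each factor and contracts them with $\Ex\,\Xi\otimes\Xi'$. The orthogonality gives $\psi(0)=\psi'(0)=\psi''(0)=0$. Taylor's formula, \eqref{var} and \eqref{cov} now yield
\EQ{\label{decor}
 \sum_n\big|\Ex F_n'(t,x)\overline{F_n'(t',x')}\big|\lec\frac{\delta^{2p}(\LR{\e t}\LR{\e t'})^{(3-p)/2}}{\LR{|t-t'|+|x-x'|}^{3/2}}.}

On each mode, the kernel of $\LR{D_x}^{-1}e^{i(t-t')L}$ is bounded in $L^2_x$. The $L^2_{x'}$ norm of the reciprocal of the denominator in \eqref{decor} is $O(\LR{t-t'}^{-1})$. Using symmetry in $(t,t')$, the support of $g$ and $\delta^{2p}=\delta^2\e^2$, we obtain for any interval $I$
\[
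 \Ex\Big\|\LR{D_x}^{-1/2}\int_Ie^{itL}F'\,dt\Big\|_2^2\lec\delta^2\ell\int_I\e\LR{\e t}^{4-p}dt.
\]
Put $Z_I=\int_Ie^{itL}F\,dt$. It vanishes at $\theta=0$, so
\[
 \sup_\theta\|Z_I\|_H^2\le2\int_0^1\|\LR{D_x}^{1/2}Z_I\|_H\|\LR{D_x}^{-1/2}\p_\theta Z_I\|_H\,d\theta.
\]
Since $p>5$, any family of disjoint intervals satisfies
\EQ{\label{ZI}
 \Ex\sum_I\sup_\theta\|Z_I\|_H^2\lec\delta^2\ell.}
This includes the required bound at $t=+\infty$.

\emph{Step 3: the Strichartz norm.} We use the Rademacher-Menshov decomposition, with dyadic intervals based at $-T_*$. The interval $[-T_*,t]$ is the union of at most one dyadic interval of each length $2^j$, $0\le j\lec\ell$, and a remainder shorter than $1$. For fixed $j$, the contribution to the Duhamel integral is, on each dyadic interval of length $2^j$, either zero or the free wave with profile $-iZ_I$, where $I$ is the preceding interval. Its $St$ norm is $\lec(\sum_I\|Z_I\|_H^2)^{1/2}$, which has size $O(\delta\ell^{1/2})$. The remainders contribute $\lec\|F\|_{L^2H}$. By \eqref{var} and the Sobolev inequality in $\theta$,
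\[
 \Ex\sup_\theta\|F\|_{L^2H}^2\lec\int\delta^{2p}\e^{-1}\LR{\e t}^{1-p}dt\lec\delta^2.
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Chains on the cylinder}
\begin{lem}\label{lem:cyl}
There is a Schwartz function $\Psi$ on $\R\times\T^2$, with bounded Fourier support, such that for each $\theta\in[0,1]$ there is a chain $(U_m^\theta)$ with $\Phi_0=\theta\Psi$. These chains are uniformly bounded in $St$, and \eqref{ratio} holds for $\theta=1$.
\end{lem}

\begin{proof}
Use the same Brownian motions for all $m$. By (A2), the factors in \eqref{link} are the values of $\kappa((-1)^m\cdot)$ at the frequencies of both $A(y)$ and $A(-y)$. So \eqref{ito} gives
\[
 \Ex\sup_\theta\|\Psi_{m+1}^--\kappa((-1)^mD)\Psi_m^+\|_H\lec\delta\e^{1/2}.
\]
Consider the event on which, for all $m$, Lemma \ref{lem:V} applies, and this error and the error in Lemma \ref{lem:cons} are at most $\delta^{3/4}$. Its probability tends to $1$.

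Fix $m$ and $\theta$. For a solution $U$ of $\Box U+N(U)=0$, put $k=U-\tilde U$. Then $\Box k=N(g)-N(U)$. As $g$ has finitely many modes in $y$, at each $(t,x)$ we have
\begin{align*}
 &\|\Box k\|_{H^1_y}\le CV\|k\|_{H^1_y}+f,\\
 &f=CV\|\tilde U-g\|_{H^1_y}+C\|U-g\|_{L^\infty_y}^{p-1}\|U-g\|_{H^1_y}.
\end{align*}
The density $e=\|\p k\|_{H^1_y}^2$ dominates $\|k\|_{H^1_y}^2$ and satisfies
\[
 \p_te-2\p_x\LR{k_t,k_x}_{H^1_y}\le2CVe+2fe^{1/2}.
\]
For $|t|\le T_0$, let $\phi(t,x)$ be the supremum of $\int_{-T_0}^tV(s,\gamma(s))\,ds$ over $1$-Lipschitz paths with $\gamma(t)=x$. It is a Lipschitz function. Extending paths with speed $\pm1$ shows that $\phi_t-|\phi_x|\ge V$ almost everywhere. Therefore
\[
 \frac d{dt}\int\exp(-2C\phi)\,e\,dx\le2\int\exp(-2C\phi)\,fe^{1/2}dx,
\]
and $\exp(2C\phi)\le\e^{-o(1)}$ by Lemma \ref{lem:V}. For $|t|>T_0$ we use Gronwall's inequality directly. Let $\mathcal N=\|\Phi_k(-\infty)\|_H+\|\Box k\|_{L^1(-\infty,t;H)}$. Using also $\|V\|_{L^1L^\infty}\le\ell^p$ and \eqref{St}, we get
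\[
 \mathcal N\le\e^{-o(1)}\big(\|\Phi_k(-\infty)\|_H+\delta^{3/4}+\mathcal N^p\big).
\]
By continuity and induction on $m$, the chain starting from $\Phi_0=\Psi_0^-$ exists for all $\theta$, with $\mathcal N\le\e^{-o(1)}\delta^{3/4}$ at each step. In particular $\|\Phi_J-\Psi_J^-\|_2\le1$.

At $\theta=1$ we have $\Ex\|\Psi_m^-\|_2^2=C\delta^2\e^{-1}(\cM_m+o(1))$, and the fourth moments are $O(\delta^4\e^{-2})$. Restricting to our event does not change these asymptotics. By Lemma \ref{lem:model}, the event contains a sample for which
\[
 \|\Psi_J^-\|_2^2-(1-\eta)\|\Psi_0^-\|_2^2\gec\delta^2\e^{-1}.
\]
Since $\delta^2\e^{-1}\to\infty$ and $\sqrt{1-\eta}>1-\eta$, this gives \eqref{ratio} for small $\e$. We fix $\e$ and the sample, and take $\Psi=\Psi_0^-|_{\theta=1}$.
\end{proof}

\subsection{From the cylinder to the whole space}
We now prove Proposition \ref{prop}.

\emph{Step 1: an envelope.} By \eqref{cyl lip}, $\theta\mapsto U_m^\theta$ is Lipschitz into $St$. Summing the dyadic increments in $\theta$, we get
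\EQ{\label{sup}
 \big\|\sup_\theta|U_m^\theta|\big\|_{L^{p-1}L^\infty}\lec\sum_{j\ge0}2^{j/(p-1)}2^{-j}<\infty.}
Introduce a variable $Y\in\R^2$, with dual variable $\zeta$, and put $\theta=\chi_1(Y)$ with $\chi_1\in C_c^\infty(\R^2;[0,1])$. If $|\{\chi_1=1\}|/\|\chi_1\|_2^2$ is close enough to $1$, then \eqref{ratio} holds in $L^2_{x,y,Y}$.

Let $\cH=H^4(\T^2_y\times\R^2_Y)$. Since $N\in C^5$,
\EQ{\label{alg}
 &\|N(U)\|_\cH\lec\|U\|_\infty^{p-1}\|U\|_\cH,\\
 &\|N(U)-N(U')\|_\cH\lec(\|U\|_\cH+\|U'\|_\cH)^{p-1}\|U-U'\|_\cH.}
For $\mu\ge0$, let $\Pi_\mu$ be the projection onto $|\mu\zeta|\le1/4$. Replace the frequency by $(\xi,n+\mu\zeta)$ in the definitions of $L$, $\Box$ and $\kappa(\pm D)$, and write $L_\mu,\Box_\mu$. We consider chains for
\EQ{\label{two}
 \Box_\mu U+\Pi_\mu N(U)=0,\qquad\Phi_0=\Pi_\mu(\chi_1\Psi).}
On the range of $\Pi_\mu$ the mass $|n+\mu\zeta|$ is at least $3/4$. By Minkowski's inequality, \eqref{str} and \eqref{disp} hold there for $\cH$-valued functions of $x$, uniformly in $\mu$.

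For $\mu=0$ the chain is $U_m^{\chi_1(Y)}$. By \eqref{sup}, \eqref{alg} and Gronwall's inequality, its profiles have derivatives in $L^1_tL^2_x\cH$. Let $U$ be one of its members, and define $U'=\Re L_\mu^{-1}e^{-itL_\mu}\Pi_\mu\Phi_U(t)$. As $\mu\to0$, $U'\to U$ in $L^2_x\cH$ for each $t$, and also in $L^4_tL^\infty_x\cH$. Indeed, by Duhamel's formula, \eqref{str} and density, it suffices to check the latter for a free wave whose Fourier transform is smooth and compactly supported. Such waves are $O(\LR t^{-1/2})$ uniformly in $\mu$, and converge at each time. By dominated convergence,
\[
 \Box_\mu U'+\Pi_\mu N(U')=\Pi_\mu\big[N(U')-e^{-itL_\mu}e^{itL_0}N(U)\big]\to0\quad\text{in }L^1_tL^2_x\cH.
\]
The multipliers in \eqref{chain} converge strongly. So \eqref{alg}, Gronwall's inequality and continuity give, for small $\mu$, a chain $U_{m,\mu}$ for \eqref{two}. It converges to the chain for $\mu=0$ in $L^4_tL^\infty_x\cH$, and its profiles converge in $L^\infty_tL^2_x\cH$. In particular \eqref{ratio} holds, with a margin independent of $\mu$.

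\emph{Step 2: more decay.} Put $\upsilon(t,x)=\|U_{m,\mu}(t,x)\|_\cH$. It is bounded in the spaces in \eqref{str}. Fix $4<s<\min(6,p-1)$. We claim that $\upsilon$ is also bounded in $L^s_{t,x}$. The multipliers $\kappa$ are uniformly bounded on $L^s_x$ at each frequency $(n,\zeta)$, by Mikhlin's theorem. So the contribution of $\Phi_0$ is $O(\LR t^{1/s-1/2})$ in $L^s_x$, which is in $L^s_t$. By \eqref{disp} and the Hardy-Littlewood-Sobolev inequality, each Duhamel term, from the present or an earlier step, is bounded in $L^s_{t,x}\cH$ by the corresponding norm
\[
 \|\upsilon^p\|_{L^bL^{s'}}\lec\|\upsilon\|_{L^4L^\infty}^{2+4/s}\|\upsilon\|_{L^s_{t,x}},\qquad\frac1b=\frac12+\frac2s<1.
\]
Here we used the bound in $L^\infty(L^2\cap L^\infty)$. Apply this to the Picard iterates on a bounded number of intervals where $\|\upsilon\|_{L^4L^\infty}$ is small. The claim follows by induction on $m$.

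By interpolation $U_{m,\mu}$ converges in $L^6_{t,x}\cH$, and then in $L^{p-1}_{t,x}\cH$. Hence
\EQ{\label{tail}
 \lim_{T_1\to\infty}\limsup_{\mu\to0}\|\upsilon\|_{L^{p-1}_{t,x}(|t|>T_1)}=0.}

\emph{Step 3: the error in $\R^3$.} Put $U^\flat(x,y)=U(x,y,\mu y)$ for $y\in\R^2$. This map intertwines the multipliers above with those of $\R^3$. On the range of $\Pi_\mu$ it is an $L^2$ isometry up to the factor $C\mu^{-1}$. Thus $\tilde u=U_{m,\mu}^\flat$ satisfies \eqref{chain}, \eqref{ratio} and
\[
 \Box\tilde u+N(\tilde u)=\mathcal E:=[(1-\Pi_\mu)N(U_{m,\mu})]^\flat.
\]
Summing over $n$ by Cauchy-Schwarz costs slightly more than one of the four derivatives in $\cH$, so
\[
 \|\mathcal E\|_{L^2_y}\lec\mu^{-1}\sum_n\|\widehat{N(U_{m,\mu})}(n,\zeta)\|_{L^2(|\mu\zeta|>1/4)}\le\mu^{2-o(1)}\upsilon^p.
\]
For any function on $\R^3$, splitting the frequencies at $|k|=\mu^4$ and $|k|=1$ gives
\EQ{\label{log}
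 \|F\|_{\dot H^{-1/2}}\lec\|F\|_2+|\log\mu|^{1/2}\|F\|_{L^1_xL^2_y}+\mu^4\sup_{|k|\le\mu^4}|\hat F(k)|.}
In the middle region we used $|k|\ge\max(|k_1|,\mu^4)$. For $|k|<3/4$ we have $\hat{\mathcal E}=\widehat{N(\tilde u)}$, and $\|N(\tilde u)\|_{L^1_y}\lec\mu^{-2}\upsilon^p$. Therefore
\EQ{\label{res}
 \|\mathcal E\|_{L^1\dot H^{-1/2}}\le\mu^{2-o(1)}.}

\emph{Step 4: stability.} On a time interval starting from $-\infty$, write
\[
 [v]_s=\|\Phi_v(-\infty)\|_{\dot H^{s-1}}+\|\Box v\|_{L^1\dot H^{s-1}}.
\]
Let now $V=|\tilde u|^{p-1}$. We claim that
\EQ{\label{linstab}
 |\Box v-F|\lec V|v|\implies[v]_{1/2}\le\mu^{-o(1)}\big(\|\Phi_v(-\infty)\|_{\dot H^{-1/2}}+\|F\|_{L^1\dot H^{-1/2}}\big).}
We have $V\lec\upsilon^{p-1}$ and $\|V\|_{L^1_y}\lec\mu^{-2}\upsilon^{p-1}$. By \eqref{log} and duality, multiplication by $V^{1/2}$ maps $\dot H^{1/2}\to L^2$ and $L^2\to\dot H^{-1/2}$ with norm $\lec B(t)$, where
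\[
 B(t)^2=\|\upsilon(t)\|_\infty^{p-1}+|\log\mu|\,\|\upsilon(t)\|_{p-1}^{p-1}\lec|\log\mu|.
\]
Given $\e'>0$, by \eqref{tail} we can fix $T_1$ so that Gronwall's inequality loses at most $C\mu^{-\e'}$ on $|t|>T_1$. On $[-T_1,T_1]$ write $v=v_0+v_1$, where $\Box v_0=F$ and $v_1$ has zero data at $-T_1$. Then
\[
 \|v_1(t)\|_2\lec T_1\int_{-T_1}^t\|V^{1/2}v\|_2\,ds,\qquad\|V^{1/2}v\|_2\lec B\|v_0\|_{\dot H^{1/2}}+\|v_1\|_2.
\]
So $\|V^{1/2}v\|_2\le C(T_1)|\log\mu|^{1/2}\sup_t\|v_0\|_{\dot H^{1/2}}$, and the loss on this interval is $C(T_1)|\log\mu|$. This proves \eqref{linstab}.

Choose a free wave with $C_c^\infty$ data whose profile is within $\mu^2$ of the first incoming profile of $\tilde u$ in $\dot H^{-1/2}\cap\dot H^1$. We construct the exact chain from it, step by step. Write $u=\tilde u+v$, and assume inductively that $\Phi_v(-\infty)$ is at most $\mu^{2-o(1)}$ in $\dot H^{-1/2}$ and $O(\mu^{-1})$ in $\dot H^1$. From \eqref{two}, $[\tilde u]_1+[\tilde u]_2\lec\mu^{-1}$. As long as
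\EQ{\label{boot1}
 \|v\|_{L^{p-1}(L^\infty\cap L^{3(p-1)})}+\|\nabla v\|_{L^\infty L^2}\le\mu^{1/(p-1)},}
we have $\|\nabla N(u)\|_{L^1L^2}\lec\mu^{-1}$, so $[v]_2\lec\mu^{-1}$. Also $\||v|^p\|_{L^1L^{3/2}}\lec\mu[v]_{1/2}$. As $L^{3/2}\subset\dot H^{-1/2}$, \eqref{res} and \eqref{linstab} give $[v]_{1/2}\le\mu^{2-o(1)}$. By interpolation,
\[
 [v]_s\le\mu^{3-2s-o(1)}\qquad(1/2\le s\le2).
\]
The Strichartz estimates bound the left side of \eqref{boot1} by these norms with $1\le s\le\frac32-\frac3{4(p-1)}$. This improves \eqref{boot1} for small $\mu$. Hence $u$ is global and belongs to $\cX$, and the induction continues. Since $[v]_1\to0$ while $\|\Phi_0\|_2\sim\mu^{-1}$, \eqref{ratio} persists. Proposition \ref{prop} is proved.

\subsection{Linear waves in the ball}
From now on $x\in\R^3$, $r=|x|$ and $\hat x=x/r$. The substitution $u(t,x)=R^{2/(p-1)}w(Rt,Rx)$ turns \eqref{eq} into
\EQ{\label{resc}
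 Pw+N(w)=0,\qquad P=\Box+b\p_t+R^{-2},\quad b=R^{-1}a(x/R),}
on $r<R$ with the Dirichlet condition. With $\sigma=1-4/(p-1)\in(0,1)$,
\EQ{\label{Escale}
 E(u;t/R)=R^{-\sigma}\int|\p w|^2+R^{-2}|w|^2+\frac2{p+1}|w|^{p+1}\,dx.}
All times below lie in $[-R,2JR+R]$, and all estimates are uniform for large $R$. Functions on the ball are extended by zero when compared with functions on $\R^3$.

By scaling, the energy estimates for $P$ hold uniformly in the homogeneous Dirichlet spaces $\dot H^s\times\dot H^{s-1}$, $s=0,1,2$. Blair-Smith-Sogge \cite[Theorem 1.1]{BSS} proved that the $L^qL^l$ norm of a Dirichlet wave on a smooth bounded domain of $\R^3$ is bounded, locally in time, by the $H^s\times H^{s-1}$ norm of its data, provided
\EQ{\label{BSS}
 \frac1q+\frac3l=\frac32-s,\qquad\frac3q+\frac2l\le1,\qquad l<\infty.}
This estimate is scale invariant. Apply it with $l$ large to $(1-\Delta)^{1/4}w$. The operator $(1-\Delta)^{-1/4}$ maps $L^l$ to $L^\infty$, since its kernel is dominated by the free one. Treating the lower order terms as sources, we obtain
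\EQ{\label{lin}
 \|w\|_\cX\lec\|w(t_0)\|_{H^2}+\|w_t(t_0)\|_\cY+\|Pw\|_{L^1\cY}.}

For a free wave $v$ of finite energy on $\R^3$, let $\cR v$ be the free wave with profile $(\kappa(D)\Phi_v)(-x)$.

\begin{lem}[refocusing]\label{lem:ref}
Let $Pw_R=0$, and suppose that $\p w_R(t_0)\to\p v(t_0)$ in $L^2$ as $R\to\infty$, for some fixed $t_0$. Then $\p w_R(2mR+t)\to\p\cR^mv(t)$ in $L^2$ for each fixed $t$ and $0\le m\le J$.
\end{lem}

\begin{proof}
Approximate $v$ by waves with compactly supported data. The energy estimate gives, for $0<s<1/2$,
\EQ{\label{short}
 \limsup_{R\to\infty}\sup_{|t|\le sR}\|\p(w_R-v)(t)\|_2\lec s\|\p v\|_2.}
This proves the case $m=0$, and it suffices to treat $m=1$.

We use the translation representation \cite{LP}. There is $G$, with $G'\in L^2(\R\times\Sp^2)$ (derivative in the first variable), such that
\[
 v=\frac1{2\pi}\int_{\Sp^2}G'(x\cdot e-t,e)\,de.
\]
In the energy norm, $v$ is asymptotic to $r^{-1}G(r-t,\hat x)$ as $t\to+\infty$, and to $-r^{-1}G(-r-t,-\hat x)$ as $t\to-\infty$. By density we may assume $G\in C_c^\infty$. The wave $\cR v$ is represented by $\kappa(-e)G(\cdot,-e)$, so its incoming asymptotic form is $-r^{-1}\kappa(\hat x)G(-r-t,\hat x)$.

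Put $\phi(r,\hat x)=\frac12\int_0^rb(r'\hat x)\,dr'$. For $sR\le t\le(2-s)R$, let
\[
 z=r^{-1}\big[e^{-\phi}G(r-t,\hat x)-\kappa(\hat x)e^{\phi}G(2R-r-t,\hat x)\big].
\]
This vanishes at $r=R$, where $e^{-2\phi}=\kappa$. The terms containing $G'$ cancel in $Pz$, and $a\in C^2$, so $\|Pz\|_2\le C_sR^{-2}$. Up to an error $O(s)+o(1)$ in energy, $z$ agrees with $v$ at $t=sR$, and with $\cR v(t-2R)$ at $t=(2-s)R$. Use \eqref{short} near $t=0$ and near $t=2R$, and let $s\to0$.
\end{proof}

To superpose many waves we need to localize each of them. We use a periodic version of the conformal energy of Morawetz \cite{Mo}. Let
\[
 d(t)=\big(1+R^2\sin^2(\pi t/2R)\big)^{1/2}\sim1+\operatorname{dist}(t,2R\mathbb Z),\qquad|d'|\le\pi/2.
\]
With $\Theta=x\times\nabla$, define
\begin{align*}
 \cK(w;t)&=\sum_\pm\int_0^R\!\int_{\Sp^2}d(t\pm r)^2\big(|(\p_t\pm\p_r)(rw)|^2+|\Theta w|^2\big)\,d\hat x\,dr,\\
 \cW(w;t)&=\cK(w;t)^{1/2}+\|w\|_{H^1}+\|\Theta w\|_{H^1}+d(t)\|w\|_{L^\infty(r\le d(t)/10)},\\
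 \|F\|_{*,t}&=\|(d(t)+r)(|F|+|\nabla F|)\|_2.
\end{align*}
Without the weights, $\cK$ would be $2\|\p w\|_2^2$. Since $\int_0^{r_0}|\p_r(rw)|^2dr\ge\int_0^{r_0}r^2w_r^2\,dr$,
\EQ{\label{loc}
 \|\p w\|_{L^2(r\le d/4)}\lec\cK^{1/2}/d.}
Hardy's inequality gives $\|F\|_\cY\lec\|F\|_{*,t}$.

\begin{lem}\label{lem:W}
For Dirichlet solutions with $Pw\in L^1H^1_0$,
\EQ{\label{West}
 \cW(w;t)\lec\|\p w(t_0)\|_{*,t_0}+\Big|\int_{t_0}^t\|Pw\|_{*,s}\,ds\Big|.}
Moreover, if $\|w(t)\|_{H^2}\le K$ and $0<\lambda<1$, then
\EQ{\label{ptw}
 |w(t,x)|\le C_{K,\lambda}\Big(\frac{\cW(w;t)}{d(t)+r}\Big)^\lambda.}
\end{lem}

\begin{proof}
By Duhamel's formula we may assume $Pw=0$. Suppose first that $\|(d+r)\p w(t_0)\|_2\le1$. By Hardy's inequalities, the data of $w$ and $\Theta w$ are bounded in $L^2\times\dot H^{-1}$, and $\cK(w;t_0)\lec1$. Since $P\Theta w=-(\Theta b)w_t$, we get $\|w\|_2+\|\Theta w\|_2\lec1$ at all times.

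Put $\psi=rw$, $\psi_\pm=(\p_t\pm\p_r+b/2)\psi$ and $\phi_\pm=d(t\pm r)^2$. Then
\[
 (\p_t\mp\p_r+b/2)\psi_\pm=r^{-2}\Delta_{\Sp^2}\psi+O(R^{-2})\psi.
\]
Let $\tilde\cK$ be $\cK$ with $\psi_\pm$ in place of $(\p_t\pm\p_r)\psi$, so that $|\tilde\cK^{1/2}-\cK^{1/2}|\lec\|w\|_2$. Multiply by $2\phi_\pm\psi_\pm$, integrate and add. The fluxes at $r=0$ and $r=R$ vanish, because $\psi=0$ and $\phi_+=\phi_-$ there. The terms containing $b\psi_\pm^2$ and $b|\Theta\psi|^2$ have the good sign. As $|\Theta b|\lec rR^{-2}$, we obtain
\[
 \frac{d\tilde\cK}{dt}\le2\iint\Big(\p_t\phi_++\p_t\phi_--\frac{\phi_+-\phi_-}r\Big)|\Theta w|^2d\hat x\,dr+\frac CR\tilde\cK^{1/2}\|w\|_2.
\]
The bracket is $O(r^2/R)$, since $(d^2)'''=O(1/R)$. So the integral is $O(R^{-1}\|\Theta w\|_2^2)$, and $\cK\lec1$ at all times. By density this bound holds for all finite energy solutions.

If $\|\p w(t_0)\|_{*,t_0}\le1$, the same applies to $w_t$, and the energy estimate bounds $\Theta w$ in $H^1$. By \eqref{loc} and the equation, $\nabla w$ and $\Delta w$ are $O(1/d)$ in $L^2(r\le d/4)$. By the Sobolev inequality and $\|w\|_2\lec1$, $w$ is $O(1/d)$ in $L^6$ there. The interior elliptic estimate on balls of radius $1/10$ bounds the last term of $\cW$. This proves \eqref{West}.

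For $r\le d/10$, \eqref{ptw} is clear. For $r\ge d/10$, the trace inequality gives $\|w(r\cdot)\|_{L^2(\Sp^2)}\lec K/r$ and $\|w(r\cdot)\|_{H^1(\Sp^2)}\lec\cW/r$. Since $w$ is bounded in $C^{1/2}$, we have $|w|\ge|w(x)|/2$ on a cap of angular radius $\gec|w(x)|^2/r$. For $2<s<\infty$ the Gagliardo-Nirenberg inequality on $\Sp^2$ gives
\[
 |w(x)|\big(|w(x)|^2/r\big)^{2/s}\lec r^{-1}\cW^{1-2/s}.
\]
This is \eqref{ptw} with $\lambda=(s-2)/(s+4)$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm1}}
Take the chain of Proposition \ref{prop}, with $\eta/4$ in place of $\eta$. Replace $x$ by $(-1)^mx$ in $u_m$ and $\Phi_m$, and let $v_m$ be the free wave with the new profile $\Phi_m$. By \eqref{chain}, $v_{m+1}$ is the image under $\cR$ of the outgoing wave of $u_m$. Put
\EQ{
 S=R^{3/(p-1)},\qquad M=\lfloor c_0R^\sigma\rfloor,\qquad\nu=M^{1-\lambda}S^{-\lambda},}
where $c_0\|\Phi_0\|_2^2=(1-\eta/4)E_0$. Note that $M\to\infty$ and $MS=o(R)$. Fix $\lambda<1$ so close to $1$ that
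\EQ{\label{lam}
 \lambda(p-1)>4,\qquad p-1-1/\lambda\ge q,\qquad\nu^{p-1}MR^2\to0.}
The last condition is possible because for $\lambda=1$ the quantity is $O(R^{\sigma-1})$.

\emph{Step 1: one pulse.} Let $z^0$ solve $Pz^0=0$ with the data of $v_0$ at $t=0$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $0$. Define $z$ by $z=z^0$ for $t\le-S$ and
\[
 Pz=-\chi(x/R)\sum_{m<J}1_{|t-2mR|\le S}\,N(u_m(t-2mR)).
\]
By \eqref{lip} and \eqref{lin}, $\|z\|_\cX\le K_0$ with $K_0$ independent of $R$. Apply Lemma \ref{lem:ref} under the Duhamel integral. By dominated convergence, for each fixed $t$ and $m<J$,
\EQ{\label{zconv}
 \p z(2mR+t)\to\p u_m(t),\qquad\p z(2JR)\to\p v_J(0)\quad\text{in }L^2.}
If each $N(u_m)$ is replaced by a $C_c^\infty$ function, Lemma \ref{lem:W} gives $|z|\lec d^{-\lambda}$. Approximating in $L^1\cY$ and using \eqref{lin}, we deduce
\[
 \lim_{T_1\to\infty}\limsup_{R\to\infty}\|z\|_{L^q(d(t)>T_1;L^\infty)}=0.
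\]
By \eqref{zconv} and the $H^2$ bound, $z(2mR+t)\to u_m(t)$ in $L^s$ for $2<s\le\infty$. So the nonlinear terms converge in $H^1\cap L^{6/5}$ for each $t$. Using \eqref{lip} where $d>T_1$, we conclude that
\EQ{\label{zerr}
 \|Pz+N(z)\|_{L^1(-R,\,2JR-S;\cY)}\to0.}

\emph{Step 2: a train of pulses.} For $1\le j\le M$ let $t_j=jS$ and $d_j(t)=d(t-t_j)$. Let $\cW_j$ and $\|\cdot\|_{*j}$ be the norms above with $d_j$ in place of $d$. At all times,
\EQ{\label{sep}
 d_j+d_k\gec|j-k|S.}
Partition $[0,2JR]$ into sets $I_j$ on which $d_j=\min_kd_k$. Let $w$ be the local $H^2$ solution of \eqref{resc} with the data of $\sum_jz^0(t-t_j)$ at $t=0$. Then $w=\sum_jw_j$, where $w_j$ has the data of $z^0(t-t_j)$ and
\[
 Pw_j=-1_{I_j}(t)N(w).
\]
Assume that on $[0,t_*]\subset[0,2JR]$, for all $j$,
\EQ{\label{boot2}
 \|w_j\|_\cX\le K_0+1,\qquad\cW_j(w_j;t)\le K_1.}
The constant $K_1$ will be chosen below. We show that both bounds improve for large $R$.

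Let $e_j=Pw_j+N(w_j)$. Outside $I_j$ we have $d_j\gec S$, and $\|e_j\|_{*j}\lec d_j^{1-\lambda(p-1)}$ by \eqref{ptw}. On $I_j$ we have $d_k\gec|j-k|S$. So by \eqref{ptw} and \eqref{loc}, the function $w'=w-w_j$ satisfies
\[
 \|w'\|_\infty+\|\LR r^{-2}(|w'|+|\nabla w'|)\|_2\lec\sum_{k\ne j}d_k^{-\lambda}\lec\nu,\qquad\|w'\|_{H^1}\lec M.
\]
There we also have the pointwise bound
\[
 |e_j|+|\nabla e_j|\lec(|w_j|+\nu)^{p-1}(|w'|+|\nabla w'|)+\nu(|w_j|+\nu)^{p-2}|\nabla w_j|.
\]
Inserting $|w_j|\lec(d_j+r)^{-\lambda}$, we get $\|e_j\|_{*j}\lec\nu d_j^{3-\lambda(p-1)}+\nu^{p-1}MR$ on $I_j$. By \eqref{lam}, for fixed $K_1$,
\EQ{\label{ej}
 \max_j\int_0^{t_*}\|e_j\|_{*j}\,dt=o(1)\qquad(R\to\infty).}

Now \eqref{lip}, \eqref{lin}, \eqref{zerr}, \eqref{ej} and Gronwall's inequality give
\EQ{\label{close}
 \max_j\|w_j-z(\cdot-t_j)\|_\cX=o(1).}
This improves the first bound in \eqref{boot2}. For the second, \eqref{ptw} gives $(d_j+r)|w_j|^{1/\lambda}\le C\cW_j$. Hence \eqref{West} and \eqref{lam} imply
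\[
 \cW_j(w_j;t)\le C+o(1)+C\int_0^t\|w_j\|_\infty^q\,\cW_j(w_j;s)\,ds,
\]
where $C$ depends on $K_0$ but not on $K_1$. Gronwall's inequality bounds $\cW_j$ independently of $K_1$ for large $R$, and we take $K_1$ to be twice that bound. By continuity, $w$ exists on $[0,2JR]$, and \eqref{boot2} and \eqref{close} hold there.

\emph{Step 3: the energy.} Write the inner product of $\p w_j$ and $\p w_k$ in the form of $\cK$ without weights, and use \eqref{sep} at the arguments $t\pm r$. This gives
\[
 |\LR{\p w_j,\p w_k}_{L^2}|\lec\frac1{|j-k|S}\qquad(j\ne k).
\]
So $\|\p w\|_2^2=\sum_j\|\p w_j\|_2^2+o(M)$. At $t=0$ and $t=2JR$ we have $d_j\gec jS$, so $\|w\|_\infty\lec\nu$. The last two terms in the integral \eqref{Escale} then contribute $O(R^{-2}M^2+\nu^{p-1}M^2)=o(M)$.

The energy of a solution of $Pw=0$ changes by a factor $1+o(1)$ during a time $t_j=o(R)$. By \eqref{zconv} and \eqref{close}, uniformly in $j$,
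\[
 \|\p w_j(0)\|_2\to\|\Phi_0\|_2,\qquad\|\p w_j(2JR)\|_2\to\|\Phi_J\|_2.
\]
Returning to $u$ through \eqref{Escale}, we obtain
\[
 E(u;0)\to(1-\eta/4)E_0,\qquad E(u;2J)\to c_0\|\Phi_J\|_2^2>(1-\eta/4)^3E_0>(1-\eta)E_0.
\]
The energy is non-increasing and $T\le2J$, so any large $R$ gives the required solution. \qed

\section{Proof in the critical and subcritical case: Theorem \ref{thm2}}
Given $\e>0$, choose $a_0>0$ so that $\{a\le a_0\}$ lies within distance $\e$ of $\Gamma$. Suppose that a generalized ray of length $10$ stays in this set. In the ball, a ray is either a great circle of the boundary, or a polygon inscribed in a great circle whose vertices advance by a constant angle. Its boundary points must lie in the four caps of radius $O(\e)$ about the endpoints of $\Gamma$. For small $\e$ this excludes great circles, and also polygons whose vertices all lie in one cap. So some chord joins two different caps. Its midpoint is within $O(\e)$ of a point on a coordinate axis at distance $1/\sqrt3$ from the origin. Such points are not on $\Gamma$, which is a contradiction. Thus GCC holds.

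By \cite{BLR} (see \cite[Section 2.2]{JL} for dampers in $L^\infty$), there is $T>0$ such that the linear damped flow at time $T$ has norm at most $1/4$ on $H^1_0\times L^2$. For $1<p\le5$, on $[0,T]\times\Omega$,
\[
 \|N(u)\|_{L^1L^2}\lec\|u\|_{L^5L^{10}}^p,
\]
with the analogous estimate for differences. The exponents $(q,l,s)=(5,10,1)$ satisfy \eqref{BSS}. So data of small norm $\e$ have a unique solution in $L^5L^{10}$, and it differs from the linear one by $O(\e^p)$ in the energy space. Its norm at time $T$ is at most $\e/2$. For small data, $E$ is comparable to the square of this norm, and iteration gives \eqref{ED}. The last assertion of the theorem follows from this and Theorem \ref{thm1}. \qed

\begin{thebibliography}{99}
\bibitem{Al} I.~E. Alber, \emph{The effects of randomness on the stability of two-dimensional surface wavetrains}, Proc. Roy. Soc. London A \textbf{363} (1978), 525--546.
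\bibitem{AIN} L. Aloui, S. Ibrahim and K. Nakanishi, \emph{Exponential energy decay for damped Klein-Gordon equation with nonlinearities of arbitrary growth}, arXiv:1001.0209.
\bibitem{ACG} I. Ampatzoglou, C. Collot and P. Germain, \emph{Derivation of the kinetic wave equation for quadratic dispersive problems in the inhomogeneous setting}, arXiv:2107.11819.
\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.
\bibitem{BSS} M.~D. Blair, H.~F. Smith and C.~D. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1817--1829.
\bibitem{Bo} C. Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.
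\bibitem{DG} B. Dehman and P. G\'erard, \emph{Stabilization for the nonlinear Klein-Gordon equation with critical exponent}, preprint, Orsay, 2002.
\bibitem{DLZ} B. Dehman, G. Lebeau and E. Zuazua, \emph{Stabilization and control for the subcritical semilinear wave equation}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 525--551.
\bibitem{DH} M.~A. Duguay and J.~W. Hansen, \emph{An ultrafast light gate}, Appl. Phys. Lett. \textbf{15} (1969), 192--194.
\bibitem{G} P. G\'erard, \emph{Oscillations and concentration effects in semilinear dispersive wave equations}, J. Funct. Anal. \textbf{141} (1996), 60--98.
\bibitem{Ib} S. Ibrahim, \emph{Geometric-optics for nonlinear concentrating waves in focusing and non-focusing two geometries}, Commun. Contemp. Math. \textbf{6} (2004), 1--23.
\bibitem{JL} R. Joly and C. Laurent, \emph{Stabilization for the semilinear wave equation with geometric control condition}, Anal. PDE \textbf{6} (2013), 1089--1119; arXiv:1205.2459.
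\bibitem{La} C. Laurent, \emph{On stabilization and control for the critical Klein-Gordon equation on a 3-D compact manifold}, J. Funct. Anal. \textbf{260} (2011), 1304--1368.
\bibitem{LL} C. Laurent and C. Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear conservative PDEs}, arXiv:2602.11240.
\bibitem{LP} P.~D. Lax and R.~S. Phillips, \emph{Scattering theory}, Academic Press, 1967.
\bibitem{MSW} B. Marshall, W. Strauss and S. Wainger, \emph{$L^p$-$L^q$ estimates for the Klein-Gordon equation}, J. Math. Pures Appl. \textbf{59} (1980), 417--440.
\bibitem{Mo} C.~S. Morawetz, \emph{The limiting amplitude principle}, Comm. Pure Appl. Math. \textbf{15} (1962), 349--361.
\bibitem{Na} K. Nakanishi, \emph{Energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999), 201--225.
\bibitem{Pr} R. Price, \emph{A useful theorem for nonlinear devices having Gaussian inputs}, IRE Trans. Inform. Theory \textbf{4} (1958), 69--72.
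\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.
\bibitem{Z} E. Zuazua, \emph{Exponential decay for the semilinear wave equation with locally distributed damping}, Comm. Partial Differential Equations \textbf{15} (1990), 205--235.
\end{thebibliography}

\end{document}
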